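# Equivalence of interpretations with arbitrary outputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two logical interpretations are equivalent if their outputs are isomorphic on every finite input. Bojańczyk and Klin decided equivalence for injective first-order interpretations whose inputs and outputs both have bounded tree-depth. We remove every assumption on the outputs, allow quotients, and find the exact limit for the inputs: on a hereditary class of graphs, equivalence of first-order interpretations is decidable if and only if the class has bounded shrub-depth.

We also show that the restriction on inputs can be traded for a restriction on formulas. On the class of all finite structures, equivalence is decidable for injective interpretations defined by Boolean combinations of conjunctive queries. It follows that equivalence up to renaming of object identifiers is decidable for nonrecursive ILOG programs without negation, a problem that goes back to Hull and Yoshikawa (1991).

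Both algorithms come from one theorem. Under a symmetry assumption on the inputs, isomorphisms between the outputs can always be chosen to be local.

## 1 Introduction

The subject of this paper is the problem of deciding whether two logically defined transformations of finite structures do the same thing. The transformations are *interpretations*: output elements are tuples of input elements, possibly modulo an equivalence, and output relations are given by formulas. Two interpretations are *equivalent* if their outputs are isomorphic for every input. Nothing in this definition says that the isomorphisms are definable, or that those for different inputs have anything in common.

Our starting point is the theorem of Bojańczyk and Klin [BK24] that equivalence is decidable for injective first-order interpretations between trees of bounded height, and between graphs of bounded tree-depth. Their algorithm relies on a normal form for tree outputs. It does not cover simple functions such as

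$$\text{set}\ \mapsto\ \text{intersection graph of its two-element subsets},\qquad \text{digraph}\ \mapsto\ \text{its line digraph}.$$

The first uses a quotient and has outputs of unbounded clique-width. The second has unrestricted inputs. Instead of normalising the outputs, we analyse the isomorphisms between them. Our results are as follows.

1. In Section 3, we prove a *locality theorem*. An output element has a support, which is the part of the input from which it is built. If the inputs can be glued together symmetrically, then equivalent functions admit isomorphisms that preserve supports. A Ramsey argument turns these into a finite certificate of equivalence.

2. In Sections 4 and 5, we decide equivalence on trees of bounded height, for MSO interpretations of any dimension, with quotients and with arbitrary outputs. This contains the decidability results of [BK24]. We then prove a dichotomy: **on a hereditary graph class, equivalence is decidable exactly when the class has bounded shrub-depth** (Theorem 5.1).

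3. In Section 6, we decide equivalence **on all finite structures** for injective interpretations defined by Boolean combinations of conjunctive queries (Theorem 6.1). This includes all injective quantifier-free and existential positive interpretations. Allowing inequalities inside the queries makes the problem undecidable. As an application, **oid-equivalence of nonrecursive ILOG programs without negation is decidable** (Theorem 6.5).

**Context.** In [BK24], equivalence of interpretations is proposed as a functional version of the Entscheidungsproblem. The classical problem is made decidable by restricting either the structures or the formulas, and items 2 and 3 are functional counterparts of these two approaches. Other work on equivalence up to isomorphism concerns outputs of linear size [BPS18, BS20].

Queries that create new objects were introduced in the language ILOG [HY90]. Hull and Yoshikawa [HY91] studied their equivalence up to renaming of objects, under the name *obscured equivalence*, and solved the case of isolated object creation. Bonifati, Nutt, Torlone and Van den Bussche [BNTV16] placed the single-function case in NP, and recorded the general problem as a long-standing open question. We know of no later solution.

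Several of our ingredients are known. Comparing structures by counting maps into them is due to Lovász [Lov67]. Polynomiality of such counts is central to [BK24] and [GNO16], and our local functions on sets are close to the FI-sets with relations of [RSW20]. The use of Ramsey theory to make a map canonical comes from [BPT13]; see also [KKOT15]. Section 4 adapts the symbolic trees and the quantifier elimination of [BK24]. Section 6 uses expansions by small conjunctive queries, as in [CSS99, HN19, BMM21]. Existence of *definable* isomorphisms between structures with atoms is decided in [KKLOT19]. The new step is the passage from arbitrary isomorphisms to local ones, in Theorem 3.3 and Lemma 3.6.

## 2 Logic

Vocabularies and structures are finite, and structures may be empty. We write $[n]$ for $\{1,\dots,n\}$.

**Definition 2.1.** An *interpretation* has finitely many *components*. Each component $i$ has a *dimension* $k_i\ge0$ and a *universe formula* with $k_i$ free variables. A *representative* is a pair $(i,\bar a)$, where $\bar a$ is a tuple of input elements satisfying the universe formula of $i$.

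Further formulas, one for each choice of components, define on the representatives a binary relation $\sim$ and a relation for each name in the output vocabulary. If $\sim$ is a congruence for these relations, the output is the quotient by $\sim$. Otherwise the output is empty. The interpretation is *injective* if $\sim$ is equality.

Output vocabularies are relational, with positive arities, and are otherwise arbitrary. Formulas are first-order unless stated otherwise. In an *MSO interpretation* they may also quantify over sets. First-order interpretations are closed under composition. To test equivalence only on inputs that satisfy a given sentence, one adds this sentence to all universe formulas.

**Example 2.2.** Let the input be a set, and let the representatives be the triples $(i,x,y)$ with $i\in\{0,1\}$ and $x\ne y$. Suppose that $f$ joins $(i,x,y)$ to $(i,y,x)$, while $g$ joins $(0,x,y)$ to $(1,x,y)$. Both outputs are perfect matchings of the same size, so $f$ and $g$ are equivalent.

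A transposition of two input elements reverses an edge of $f$, but no edge of $g$. Hence no isomorphism between the outputs is definable. One can be defined using a linear order on the input: for $x<y$, map the two edges of $f$ over $\{x,y\}$ to the two edges of $g$ over $\{x,y\}$. We will see that this is typical.

## 3 Local functions

In this section, input vocabularies may contain constants and unary functions, as well as relations of any arity, including zero. Consequently, the substructures of a structure are closed under union and intersection. A class is *hereditary* if it is closed under isomorphisms and substructures.

**Definition 3.1.** A *local function* of *width* $d$ on a hereditary class $\mathcal C$ assigns a structure $F(t)$ to each $t\in\mathcal C$, and an embedding $F(e):F(s)\to F(t)$ to each embedding $e:s\to t$. It preserves identities and composition. For $s\subseteq t$, we identify $F(s)$ with its image in $F(t)$.

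We require that for every $a\in F(t)$ there is a least substructure $s\subseteq t$ with $a\in F(s)$, and that it has at most $d$ elements. It is called the *support* of $a$, and denoted $\operatorname{supp}(a)$.

Thus $a\in F(s)$ if and only if $\operatorname{supp}(a)\subseteq s$, and embeddings map supports to supports. For example, an injective quantifier-free interpretation on relational structures is a local function. The support of a representative is the set of its coordinates.

**Definition 3.2.** A hereditary class $\mathcal C$ has *symmetric amalgamation* if, for all $s\subseteq t$ in $\mathcal C$, one can assign to each finite set $X$ a structure $t_X\in\mathcal C$ with universe
$$s\ \uplus\ \big(X\times(t\setminus s)\big),$$
so that:

- if $X$ is a singleton, the evident bijection $t_X\to t$ is an isomorphism;
- for every injection $X\to Y$, the induced map $t_X\to t_Y$ is an embedding.

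In particular, $t_\emptyset=s$. If $F$ is local on $\mathcal C$, then $X\mapsto F(t_X)$ is local on the class of finite sets. In this new function, the support of $a$ is the set of indices from $X$ that occur in $\operatorname{supp}(a)$.

**Theorem 3.3 (Locality).** *Let $F,G$ be equivalent local functions on a class $\mathcal C$ with symmetric amalgamation. Then for every $t\in\mathcal C$ there is an isomorphism $\varphi:F(t)\to G(t)$ such that $\operatorname{supp}(\varphi(a))=\operatorname{supp}(a)$ for all $a$.*

To obtain an algorithm, we also need to order the inputs.

**Definition 3.4.** A *Ramsey ordering* of $\mathcal C$ is a hereditary class $\mathcal C^<$ of linearly ordered expansions of members of $\mathcal C$, such that:

- every member of $\mathcal C$ has an expansion in $\mathcal C^<$;
- (*joint embedding*) any two members of $\mathcal C^<$ embed in a third;
- (*Ramsey property*) for all $s,t\in\mathcal C^<$ and $c\ge1$ there is $T\in\mathcal C^<$ such that every $c$-colouring of the embeddings $s\to T$ is constant on the embeddings into some copy of $t$.

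A family of isomorphisms $\varphi_t:F(t)\to G(t)$, indexed by ordered structures, is *natural* if $\varphi_t\circ F(e)=G(e)\circ\varphi_s$ for every order-preserving embedding $e:s\to t$ between these structures.

**Theorem 3.5.** *Let $\mathcal C$ have symmetric amalgamation and a Ramsey ordering $\mathcal C^<$. Let $F,G$ be local functions of width $d$, and let $r\ge1$ bound the output arities. The following are equivalent:*

1. *$F$ and $G$ are equivalent;*
2. *there is a natural family of isomorphisms indexed by all of $\mathcal C^<$;*
3. *there is a natural family of isomorphisms indexed by the members of $\mathcal C^<$ with at most $rd$ elements.*

*Hence equivalence can be decided, given $d$, a membership test for $\mathcal C^<$, and algorithms that compute $F$ and $G$ on structures and embeddings.*

The rest of this section proves the two theorems.

### 3.1 Counting embeddings

We begin with inputs that are plain sets, and with a much weaker conclusion: only the elements with empty support have to be matched.

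**Lemma 3.6.** *Let $A,B$ be local functions on finite sets, such that $A([n])\cong B([n])$ for infinitely many $n$. Then for every $n\geq 0$ there is an isomorphism $A([n])\to B([n])$ that maps $A(\emptyset)$ onto $B(\emptyset)$.*

*Proof.* Let $d$ be a common width. We view $A([0])\subseteq A([1])\subseteq\cdots$ as a chain, and likewise for $B$. The support of a tuple or set of elements is the union of their supports.

*Profiles.* Let $\bar a$ be a tuple in the chain for $A$, with support $S$. Let $H$ be a structure over the output vocabulary, with a distinguished tuple $\bar v$ of the same length. For $n$ with $S\subseteq[n]$, we count the embeddings $H\to A([n])$ that send $\bar v$ to $\bar a$.

The image of such an embedding has support $S\cup Z$, where $Z\subseteq[n]\setminus S$ has at most $d|H|$ elements. A bijection $S\cup Z\to S\cup Z'$ that is the identity on $S$ fixes $\bar a$. Therefore the number $c_j$ of embeddings with a given $Z$ depends only on $j=|Z|$, and the count equals
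$$\sum_{j\le d|H|}c_j\binom{n-|S|}{j}.$$
This is a polynomial in $n$. The family of these polynomials, indexed by all pairs $(H,\bar v)$, is the *profile* of $\bar a$. Profiles are unchanged when an injection is applied to the input set. Define profiles in $B$ in the same way.

*Counting tuples with a given profile.* Fix $m$. An $m$-tuple has a support of size at most $md$, so only finitely many profiles occur among the $m$-tuples of $A$ and $B$. Let $\tau$ be one of them. Grouping tuples by their supports, we see that the number of $m$-tuples with profile $\tau$ in $A([n])$ has the form
$$P_\tau(n)=\sum_{j\le md}c'_j\binom nj .$$
This formula holds for **all** $n\ge0$. Let $Q_\tau$ be the corresponding polynomial for $B$.

Distinct polynomials agree at only finitely many points. So for all large $n$, any two of our finitely many profiles differ in the value at $n$ of some polynomial. For such $n$, every isomorphism $A([n])\to B([n])$ preserves profiles of $m$-tuples, because it preserves numbers of embeddings. Thus $P_\tau$ and $Q_\tau$ agree at infinitely many points, and hence they are equal. Taking $m=1$ and summing over $\tau$ gives $|A([n])|=|B([n])|$ for all $n\ge0$.

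*Evaluation at zero.* Let $\bar a$ list all elements of $A(\emptyset)$, and let $\tau$ be its profile. Since $Q_\tau(0)=P_\tau(0)>0$, some tuple $\bar b$ in $B(\emptyset)$ has the same profile.

Given $n$, take $(H,\bar v)=(A([n]),\bar a)$. The identity is an embedding $H\to A([n])$ that sends $\bar v$ to $\bar a$. By equality of profiles, some embedding $A([n])\to B([n])$ sends $\bar a$ to $\bar b$. This embedding maps $A(\emptyset)$ into $B(\emptyset)$. Comparing sizes, it is an isomorphism and it maps $A(\emptyset)$ onto $B(\emptyset)$. ∎

### 3.2 Isomorphisms that preserve supports

Lemma 3.6 allows us to add one piece of information about supports to both outputs without destroying equivalence. Since it applies to arbitrary output vocabularies, it can be applied again to the enriched outputs.

*Proof of Theorem 3.3.* We prove the following statement by induction on the size of $u$, simultaneously for all $t$. The theorem is the case $u=t$.

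> For every $t\in\mathcal C$ and every substructure $u\subseteq t$, there is an isomorphism $\varphi:F(t)\to G(t)$ with $\operatorname{supp}(\varphi(a))\cap u=\operatorname{supp}(a)\cap u$ for all $a$.

If $u$ has no proper substructure, then it is contained in every support, and any isomorphism will do.

Otherwise, let $u'$ be a maximal proper substructure of $u$. Let $s$ be the union of all substructures of $t$ that are disjoint from $u\setminus u'$. Note that $u'\subseteq s$. For every substructure $x\subseteq t$, maximality implies that $(x\cap u)\cup u'$ is either $u'$ or $u$. Therefore
$$x\cap(u\setminus u')=\begin{cases}\emptyset&\text{if }x\subseteq s,\\ u\setminus u'&\text{otherwise.}\end{cases}\tag{1}$$

Take the symmetric amalgams $t_X$ for $s\subseteq t$. Let $A(X)$ be $F(t_X)$, expanded by one unary relation
$$\{a: v\in\operatorname{supp}(a)\}$$
for each $v\in u'$. The embeddings $t_X\to t_Y$ fix $u'$ pointwise, so they preserve and reflect the new relations. Thus $A$ is a local function on finite sets. Define $B$ from $G$ in the same way.

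The induction hypothesis, applied to $u'\subseteq t_X$, says that $A(X)\cong B(X)$ for every $X$. By Lemma 3.6 with $n=1$, there is an isomorphism $F(t)\to G(t)$ that preserves the intersections of supports with $u'$, and maps $F(s)$ onto $G(s)$. By (1), it also preserves the intersections of supports with $u\setminus u'$. ∎

### 3.3 Isomorphisms that use an order

*Proof of Theorem 3.5.* Call a member of $\mathcal C^<$ *small* if it has at most $rd$ elements. Up to isomorphism there are finitely many small structures $s_1,\dots,s_p$. Isomorphisms between ordered structures are unique, so a family as in (3) is determined by its values on $s_1,\dots,s_p$. Hence (3) can be tested by exhaustive search. The implication (2)⇒(1) is immediate.

(1)⇒(3). Choose $u\in\mathcal C^<$ into which all $s_i$ embed. Apply the Ramsey property $p$ times to get $T\in\mathcal C^<$ with the following property. If, for each $i$, the embeddings $s_i\to T$ are coloured by isomorphisms $F(s_i)\to G(s_i)$, then all $p$ colourings are constant on some copy of $u$.

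By Theorem 3.3, there is a support-preserving isomorphism $\varphi:F(T)\to G(T)$. For an embedding $e:s_i\to T$, it maps the image of $F(e)$ onto the image of $G(e)$. We may therefore colour $e$ by
$$G(e)^{-1}\circ\varphi\circ F(e).$$
Let $\varphi_{s_i}$ be the constant colour on the resulting copy of $u$. To check naturality for $j:s_i\to s_{i'}$, choose an embedding $e$ of $s_{i'}$ into that copy. Then
$$G(e)\circ\varphi_{s_{i'}}\circ F(j)=\varphi\circ F(e\circ j)=G(e)\circ G(j)\circ\varphi_{s_i},$$
and $G(e)$ is injective.

(3)⇒(2). For small $s$, naturality with respect to inclusions shows that $\varphi_s$ maps $F(s')$ onto $G(s')$ for every $s'\subseteq s$. Hence $\varphi_s$ preserves supports.

For arbitrary $t\in\mathcal C^<$ and $a\in F(t)$, put $\varphi_t(a)=\varphi_{\operatorname{supp}(a)}(a)$. This map is a bijection between the elements with any given support, so it is a bijection $F(t)\to G(t)$. It agrees with $\varphi_s$ on $F(s)$ for every small $s\subseteq t$. Any $r$ elements lie in such an $F(s)$, so $\varphi_t$ is an isomorphism. Naturality follows from naturality on supports. ∎

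### 3.4 Connections with strings

Theorem 3.3 fails for linear orders. Let $F$ output a star for every position $x$, with centre $x$ and a leaf $(x,y)$ for each $y<x$. Let the centres be marked, and define $G$ in the same way using $y>x$. On an input of length $n$, both functions produce stars with $0,1,\dots,n-1$ leaves. A support-preserving isomorphism would fix every centre, which is impossible for $n\ge2$.

For this reason, our method does not address the problems with string inputs raised in [BK24].

## 4 Deciding equivalence on trees of bounded height

Trees are rooted and unordered. A labelled tree is viewed as a structure with the child relation and a unary relation for each label.

**Theorem 4.1.** *There is an algorithm for the following problem.*

- **Instance.** *A number $h$, a finite alphabet $\Sigma$, and two MSO interpretations $f,g$ whose inputs are $\Sigma$-labelled trees of height at most $h$.*
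- **Question.** *Are $f$ and $g$ equivalent?*

On these trees, every MSO formula is equivalent to a first-order one [EGT16, Theorem 1.1]; free element variables can be treated as labels. The first-order formula can be found by search, because MSO is decidable on finite trees. So we assume that $f$ and $g$ are first-order. We will split the inputs into finitely many classes to which Theorem 3.5 applies.

### 4.1 Shapes

A *shape* is a labelled tree in which some edges are *starred*. An *instance* of a shape is a tree in which every node has an *origin* in the shape, subject to the following conditions:

- the origin map preserves the root, the labels and the child relation;
- if $(p,p')$ is an unstarred edge, then every node with origin $p$ has exactly one child with origin $p'$.

Along a starred edge, there may be any number of children.

We view an instance as a structure with a unary relation for each origin, a constant for the root, and the parent function, which fixes the root. For each unstarred edge $(p,p')$ there is one more function. It sends a node with origin $p$ to its child with origin $p'$, and fixes all other nodes.

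The substructures of an instance are again instances. The substructure generated by one node contains at most one node of each origin.

**Lemma 4.2.** *The instances of a shape have symmetric amalgamation, and a Ramsey ordering whose membership is decidable uniformly in the shape.*

*Proof.* If $s\subseteq t$ are instances, then $t\setminus s$ consists of whole subtrees, each attached to $s$ along a starred edge. To get $t_X$, attach one copy of each of these subtrees for every element of $X$. The Ramsey ordering is given in Appendix A. ∎

### 4.2 Quantifier elimination

**Lemma 4.3.** *Given $h,\Sigma,f,g$, one can compute finitely many shapes such that:*

1. *every $\Sigma$-labelled tree of height at most $h$ underlies an instance of one of them, and all their instances have height at most $h$;*
2. *on the instances of each shape, $f$ and $g$ are computable local functions of computable width.*

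Theorem 4.1 follows by applying Lemma 4.2 and Theorem 3.5 to each shape. The main point in the proof of the lemma is that least supports exist in spite of the quotients.

*Proof.* Consider the formulas of $f$ and $g$, together with the sentences saying that their relations $\sim$ are congruences. Choose $N\ge1$ that bounds, for each of these, the number of free variables plus the quantifier rank.

Define the *class* of a node by induction from the leaves. It consists of the node's depth, its label, and the number of its children in each class, truncated at $N$. There are finitely many classes, and they can be listed.

*Matchings.* A *matching* between two trees is a class-preserving isomorphism between ancestor-closed sets containing the roots. Classes are computed in the whole trees. Matchings have the following extension property.

> (∗) Let $v$ be in the domain of a matching $\alpha$, with fewer than $N$ children in the domain. Let $w$ be a child of $v$ outside the domain. Then $\alpha(v)$ has a child in the class of $w$ that lies outside the range.

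Indeed, suppose that $j<N$ children of $v$ in this class are in the domain. Then $v$ has at least $j+1$ children in this class. So does $\alpha(v)$, and only $j$ of them are in the range.

Suppose that the domain of a matching consists of the root and the ancestors of $p$ nodes, including those nodes. If $p<N$, then (∗) lets us add any further node, on either side, together with its ancestors. By the Ehrenfeucht–Fraïssé argument, the matching preserves all formulas of quantifier rank at most $N-p$ about the $p$ nodes.

*The shapes.* Define a shape for each class $\kappa$, by induction from the leaves. Its root has the label given by $\kappa$. If $\kappa$ prescribes $j$ children of class $\kappa'$, attach $j$ copies of the shape of $\kappa'$ by unstarred edges. If $j=N$, attach one more copy by a starred edge.

We use the shapes of the classes of depth zero. Item 1 follows by induction. Moreover, the class of a node in an instance is determined by its origin.

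*Locality.* An embedding $s\to t$ of instances preserves classes, so it is a matching. It therefore preserves all the formulas under consideration, and induces an embedding $f(s)\to f(t)$. These embeddings are computable and respect identities and composition.

It remains to find least supports. Let $s,s'\subseteq t$ be instances. Suppose that an element of $f(t)$ has a representative $(i,\bar a)$ in $s$ and a representative $(i',\bar b)$ in $s'$. We show that it has one in $s\cap s'$.

Let $D$ consist of the root and the ancestors of the nodes in $\bar a\bar b$, including those nodes. Every node has at most $|\bar a|+|\bar b|\le N$ children in $D$. We build a matching $\alpha$ from $t$ to itself, with domain $D$.

Start with the identity on $D\cap s'$. Then process the nodes of $D\setminus s'$ from the top down, giving each an image in $s\cap s'$. Let $w$ be the next node, and $v$ its parent. Both are ancestors of a node in $\bar a$, so both are in $s$. Hence $\alpha(v)\in s\cap s'$: either $v\in s'$ and $\alpha(v)=v$, or $v$ was processed earlier. The node $\alpha(v)$ has the same class in the instance $s\cap s'$ as in $t$. So the counting argument for (∗) gives it an unused child in $s\cap s'$, in the class of $w$. Let this child be $\alpha(w)$.

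The resulting matching fixes $\bar b$ and moves $\bar a$ into $s\cap s'$. It preserves the universe formula and the formula for $\sim$. Therefore $(i,\alpha(\bar a))\sim(i',\bar b)$, as required.

Thus there is a least instance containing a representative of the given element. It is contained in the substructure generated by any representative. Its size is therefore at most $\max(k,1)$ times the size of the shape, where $k$ is the maximal dimension. The same argument applies to $g$. ∎

## 5 Applications to graphs of bounded shrub-depth

A class of graphs has *bounded shrub-depth* [GHNOO19] if there are $h,m$ such that each of its graphs has a *tree-model* of the following kind. This is a tree with all leaves at depth $h$, whose leaves are the vertices of the graph. The leaves are coloured with $m$ colours, and adjacency of two leaves depends only on their colours and their distance. Bounded tree-depth implies bounded shrub-depth.

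**Theorem 5.1.** *Let $\mathcal C$ be a hereditary class of graphs.*

1. *If $\mathcal C$ has bounded shrub-depth, then equivalence on $\mathcal C$ is decidable for MSO interpretations.*
2. *Otherwise, equivalence on $\mathcal C$ is undecidable, even for injective first-order interpretations.*

No effectiveness assumption on $\mathcal C$ is needed.

*Proof of item 1.* Fix $h$ and $m$ for $\mathcal C$. There are finitely many rules that determine adjacency from colours and distance. Each rule gives a one-dimensional injective interpretation $I$ from labelled trees of height at most $h$ to graphs, whose vertices are the nodes at depth $h$. The images of these interpretations cover $\mathcal C$.

A root-preserving embedding of trees $s\to t$ makes $I(s)$ an induced subgraph of $I(t)$. So the set of trees $t$ with $I(t)\in\mathcal C$ is downward closed. By Higman's lemma and induction on $h$, labelled trees of height at most $h$ are well-quasi-ordered by these embeddings. Hence this set is described by finitely many forbidden trees, and thus by a first-order sentence.

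Since $I$ is one-dimensional, $f\circ I$ and $g\circ I$ are MSO interpretations. For each rule, use Theorem 4.1 to compare them on the trees that satisfy this sentence. ∎

For item 2, we let the output contain a computation. A *counter structure* is a set with a partial injection $S$, given as a binary relation, and a set $Z$ of elements that have no $S$-predecessor.

**Lemma 5.2.** *Given a deterministic two-counter machine $M$, one can compute injective interpretations $f_M,g_M$ with the following properties. Their universe formulas are "true", and their relations are defined by positive quantifier-free formulas. If $M$ does not halt from zero counters, they are equivalent on all counter structures. If it halts, their outputs are non-isomorphic on every counter structure with a sufficiently long $S$-path starting in $Z$.*

Before proving the lemma, we use it to finish the theorem.

*Proof of item 2.* By a theorem of Mählmann [Mäh25, Theorem 1.1], for every hereditary class $\mathcal C$ of unbounded shrub-depth there is a one-dimensional injective first-order interpretation $I$ such that $I(\mathcal C)$ contains all paths.

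Let $J$ turn a graph of maximal degree at most two into the following counter structure. Its elements are the ordered pairs of adjacent vertices. The successor of $(x,y)$ is $(y,z)$ with $z\ne x$, if such a pair exists. The set $Z$ consists of the pairs whose first vertex has degree one. On other graphs, let the output of $J$ be empty.

Then $f_M\circ J\circ I$ and $g_M\circ J\circ I$ are equivalent on $\mathcal C$ if and only if $M$ does not halt. ∎

*Proof of Lemma 5.2.* A *configuration* is a triple $(q,x,y)$, where $q$ is a state and $x,y$ are input elements. Draw edges between configurations according to the instructions of $M$. An increment follows $S$ forwards, the zero branch of a test requires membership in $Z$, and the decrementing branch follows $S$ backwards. On a counter structure, every configuration has at most one outgoing edge. Halting configurations have none.

The *initial* configurations are $(q_0,z,z)$ with $z\in Z$. The path from such a configuration follows the run of $M$, with $S^i(z)$ representing the number $i$, until the run halts or needs a successor that does not exist.

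Both interpretations output two disjoint copies of this directed graph. Both colour the initial configurations of the first copy green. The interpretation $f_M$ colours the halting configurations of the first copy red, while $g_M$ colours those of the second copy red.

Suppose that $M$ halts and the input has a long enough path from $Z$. Then the output of $f_M$ has a path from green to red, and the output of $g_M$ does not.

Suppose that $M$ does not halt. Since out-degrees are at most one, a weakly connected component with a halting configuration consists of configurations that lead to it. Such a component contains no initial configuration. Exchanging the two copies on these components, and fixing everything else, is an isomorphism between the outputs. ∎

## 6 Deciding equivalence for conjunctive interpretations

We now allow all structures over a relational vocabulary as inputs. A *conjunctive query* is an existentially quantified conjunction of relational atoms, without equalities. It is *Boolean* if it has no free variables.

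A *conjunctive interpretation* is an injective interpretation whose formulas are Boolean combinations of conjunctive queries and of equalities between free variables. Every quantifier-free formula has this form. So does every existential positive formula, once equalities involving bound variables have been eliminated by substitution.

**Theorem 6.1.** *There is an algorithm for the following problem.*

- **Instance.** *Two conjunctive interpretations $f,g$.*
- **Question.** *Are $f$ and $g$ equivalent on all finite structures?*

### 6.1 Reduction to Theorem 3.5

Let $k$ bound the number of variables, free or bound, in each query used by $f$ or $g$. Call a conjunctive query *small* if it has at most $k$ variables. We allow variables that occur in no atom. Up to renaming variables and removing repeated atoms, there are finitely many small queries.

For an input $I$, let $I^+$ have the same universe, and a relation $R_q$ holding the answers to each small query $q$. If $q$ is Boolean, then $R_q$ has arity zero. The *type* of $I$ is the set of small Boolean queries that it satisfies. For a type $\beta$, let $\mathcal C_\beta$ be the class of structures that embed in $I^+$ for some $I$ of type $\beta$.

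There are injective quantifier-free interpretations $F,G$ with $f(I)=F(I^+)$ and $g(I)=G(I^+)$. They are local functions on each $\mathcal C_\beta$. However, a member of $\mathcal C_\beta$ need not have the form $I^+$, because the witnesses for its facts may have been deleted. The next lemma shows that this does no harm.

**Lemma 6.2.** *Each class $\mathcal C_\beta$ has symmetric amalgamation. If $f$ and $g$ are equivalent, then $F$ and $G$ are equivalent on each $\mathcal C_\beta$.*

**Lemma 6.3.** *The class of all linearly ordered expansions of members of $\mathcal C_\beta$ is a Ramsey ordering. Its membership is decidable, uniformly in $k$, $\beta$ and the input vocabulary.*

By Lemma 6.2, $f$ and $g$ are equivalent if and only if $F$ and $G$ are equivalent on each of the finitely many classes $\mathcal C_\beta$. The two lemmas allow us to test this using Theorem 3.5, which proves Theorem 6.1. Lemma 6.3 is proved in Appendix B.

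*Proof of Lemma 6.2.* Let $s\subseteq t\subseteq I^+$, where $I$ has type $\beta$. Define $t_X$ by pulling back all relations along the projection
$$s\uplus\big(X\times(t\setminus s)\big)\to t.$$
Injections between index sets commute with the projections, so they induce embeddings. We must check that $t_X\in\mathcal C_\beta$. For empty $X$ this is clear.

For nonempty $X$, define $I_X$ from $I$ in the same way, replacing each element of $t\setminus s$ by copies indexed by $X$. A conjunctive query holds of a tuple in $I_X$ if and only if it holds of the projected tuple in $I$. In one direction, project the witnesses. In the other, lift them arbitrarily. Hence $I_X$ has type $\beta$ and $t_X\subseteq(I_X)^+$. This proves symmetric amalgamation.

Now assume that $f$ and $g$ are equivalent, and take $t=I^+$. For nonempty $X$ we have $t_X=(I_X)^+$, and so $F(t_X)\cong G(t_X)$. Lemma 3.6, applied to $X\mapsto F(t_X)$ and $X\mapsto G(t_X)$, gives $F(s)\cong G(s)$. ∎

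The ban on inequalities under quantifiers cannot be lifted.

**Proposition 6.4.** *Equivalence on all finite structures is undecidable for injective interpretations defined by unions of conjunctive queries that may use $\ne$.*

*Proof.* A union of such queries can say that the input is not a counter structure: some element has two distinct successors or two distinct predecessors, or some element of $Z$ has a predecessor. Add this sentence as a disjunct to the formula for every output relation of $f_M$ and $g_M$. On counter structures nothing changes, and on all other inputs the two outputs are identical. Now apply Lemma 5.2. ∎

### 6.2 Applications to queries that create objects

We use the presentation of ILOG by Skolem terms. A *program* is a finite nonrecursive set of rules
$$H(\tau_1,\dots,\tau_m)\leftarrow B_1(\bar x_1),\dots,B_\ell(\bar x_\ell),$$
where the terms $\tau_i$ are built from function symbols and variables of the body. A body may use both input relations and derived relations.

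The program is evaluated in the free term algebra over the elements of the input database. Terms other than these elements are *object identifiers*. The output consists of the facts of some designated relations. Two programs are *oid-equivalent* if, on every database, their outputs agree up to a bijective renaming of object identifiers. The elements of the database may not be renamed.

**Theorem 6.5.** *It is decidable whether two nonrecursive ILOG programs without negation are oid-equivalent.*

*Proof.* We turn a program $P$ into a conjunctive interpretation $f_P$. Since $P$ is nonrecursive, the terms it produces have bounded depth. A *skeleton* is a term in which no variable is repeated, taken up to renaming of variables. Each produced term arises from one of finitely many skeletons by substituting a tuple of input elements, and it does so in a unique way.

For each relation and each tuple of skeletons, the substitutions that give facts of the relation are defined by an existential positive formula. This follows by induction on the dependency order of the relations. For each rule, take a disjunction over the choices of skeletons for its variables, and replace each body atom by the formula already obtained.

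The components of $f_P$ are the skeletons. The trivial skeleton, which is a single variable, contributes all input elements, and we mark these with a new unary relation. Every other skeleton contributes the terms that occur in some output fact. This is again an existential positive condition.

If $P$ and $Q$ are oid-equivalent, then $f_P$ and $f_Q$ are equivalent. Conversely, suppose that $f_P$ and $f_Q$ are equivalent. By Lemma 6.2 and Theorem 3.3, on every input there is a support-preserving isomorphism between their outputs. An input element $v$ is the only marked element with support $\{v\}$, so this isomorphism fixes it. The isomorphism is therefore a renaming of object identifiers. Theorem 6.1 completes the proof. ∎

Rules may also mention data constants. To handle them, split each input relation according to which positions hold which constants, and remove the constants from the input universe. Each constant then becomes a component of dimension zero, marked by its own unary relation.

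## Appendix A. The Ramsey ordering in Lemma 4.2

Fix an order on the children of every node of the shape. Order an instance by a preorder traversal in which siblings are sorted by origin, with ties broken arbitrarily. These ordered instances form a hereditary class with decidable membership.

An ordered instance is a tuple, with one entry for each edge leaving the root of the shape. For an unstarred edge, the entry is an ordered instance of the subshape below it. For a starred edge, it is a finite sequence of such instances. Embeddings act entrywise. An embedding of sequences consists of an increasing map on positions and embeddings of the corresponding entries.

Joint embedding follows by induction on the shape. The Ramsey property is preserved by finite products of classes, by the usual product Ramsey argument. It remains to show that it passes from a class $\mathcal D$ with joint embedding to the class of finite sequences over $\mathcal D$.

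Let $s,t$ be sequences of lengths $m,n$, and let $c$ be the number of colours. By enlarging $t$, we may assume that all its entries are equal to one structure $u$. By Ramsey's theorem, choose $L$ such that every $c$-colouring of the $m$-element subsets of $[L]$ is constant on the subsets of some $n$-element set.

Start with the sequence of $L$ copies of $u$. For each $m$-element set $P\subseteq[L]$ in turn, enlarge the entries at the positions in $P$, using the product Ramsey property for embeddings of $s$ at these positions. Call the result $T$.

Given a colouring of the embeddings $s\to T$, undo these enlargements in reverse order. This yields a copy of the initial sequence in which the colour of an embedding depends only on its set of positions. By the choice of $L$, some $n$ positions give a monochromatic copy of $t$. ∎

## Appendix B. Proof of Lemma 6.3

Let $\mathcal K$ be the class of linearly ordered expansions of members of $\mathcal C_\beta$. It is hereditary. The relations of arity zero are fixed by $\beta$, so we drop them from the vocabulary.

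We use a theorem of Hubička and Nešetřil. A relational structure is *irreducible* if any two distinct elements occur together in a tuple of some relation. A *homomorphism-embedding* is a homomorphism that is an embedding on every irreducible substructure. A class has *strong amalgamation* if any two members that intersect in a common substructure are both substructures of a third member.

**Theorem B.1** ([HN19, Section 2]). *Let $\mathcal K$ be a hereditary class of finite linearly ordered relational structures with strong amalgamation. Suppose that there is $n$ with the following property. Whenever a finite structure $C$*

- *has a homomorphism-embedding into some linearly ordered structure, and*
- *has the property that each of its substructures with at most $n$ elements has a homomorphism-embedding into a member of $\mathcal K$,*

*then $C$ has an injective homomorphism-embedding into a member of $\mathcal K$. Then $\mathcal K$ has the Ramsey property.*

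This is a special case of their theorem on locally finite subclasses of a Ramsey class. The ambient class is that of all finite linearly ordered structures, which is Ramsey by [NR77]. In the structure $C$, the relation $<$ need not be a linear order.

**Adding witnesses.** Let $C$ be a structure with relations $R_q$. Define an input structure $W(C)$ by starting with the universe of $C$, and adding a copy of the body of $q$ for every fact $R_q(\bar a)$. In this copy, the free variables become $\bar a$ and the bound variables become fresh elements. Add also a fresh copy of the body of every query in $\beta$. Two properties are immediate.

- (W1) The inclusion $C\to W(C)^+$ preserves all relations $R_q$, and $W(C)$ satisfies all queries in $\beta$.
- (W2) If $I$ has type $\beta$, then every map $C\to I^+$ that preserves the relations $R_q$ extends to a homomorphism $W(C)\to I$.

It follows that $C\in\mathcal C_\beta$ if and only if $W(C)$ has type $\beta$ and $C$ is an induced substructure of $W(C)^+$. Hence membership is decidable.

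**Strong amalgamation.** Let $t_1\subseteq I_1^+$ and $t_2\subseteq I_2^+$ intersect in a common substructure $s$, where $I_1,I_2$ have type $\beta$. Rename elements so that the universes of $I_1$ and $I_2$ intersect exactly in $s$. Let $I$ be the union of $I_1$ and $I_2$. We claim that a small query which holds in $I$ of a tuple from $I_1$ already holds of it in $I_1$. This includes Boolean queries.

Take a satisfying assignment $\eta$ in $I$. Let $Y$ be the set of variables sent outside $I_1$, and $Z$ the set of variables sent into $s$. Consider the atoms that $\eta$ does not send to facts of $I_1$. They are sent to facts of $I_2$, so they use only variables from $Y\cup Z$. They form a small query with free variables $Z$ and bound variables $Y$.

This query holds of $\eta(Z)$ in $I_2$. It also holds in $I_1$, because $I_1^+$ and $I_2^+$ agree on $s$ and the two inputs have the same type. Redefine $\eta$ on $Y$ using the witnesses in $I_1$. The remaining atoms contain no variable from $Y$, so we obtain a satisfying assignment in $I_1$. This proves the claim.

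The claim also holds for $I_2$, by symmetry. So $I$ has type $\beta$, and both $t_1$ and $t_2$ are substructures of $I^+$. Two linear orders that agree on their intersection have a common linear extension. This gives strong amalgamation, and the case of empty $s$ gives joint embedding.

**The local condition.** An assignment satisfying a small query in $W(C)$ uses boundedly many elements and facts. Each of these is an element of $C$, or was added for one fact of $C$ or one query in $\beta$. So there is $n$, depending only on $k$ and the input vocabulary, such that every such assignment is also satisfying in $W(D)$ for some substructure $D\subseteq C$ with at most $n$ elements.

Let $C$ satisfy the two assumptions of Theorem B.1 for this $n$. By the first assumption, $<$ is acyclic on $C$, and it is a linear order on every irreducible substructure. Let $C'$ be the restriction of $W(C)^+$ to the universe of $C$, with a linear order extending $<$. By (W1), the identity $C\to C'$ is a homomorphism.

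Suppose that a small query $q$ holds in $W(C)$ of a tuple $\bar a$ from $C$. Choose $D$ as above, containing $\bar a$. By the second assumption, there is a homomorphism-embedding $e$ from $D$ to an ordered substructure of $I^+$, for some $I$ of type $\beta$. By (W2), $q$ holds of $e(\bar a)$ in $I$. We draw two conclusions.

- If $q$ is Boolean, then $q\in\beta$. Thus $W(C)$ has type $\beta$, and $C'\in\mathcal K$.
- If $\bar a$ lies in an irreducible substructure of $C$, then its distinct elements are pairwise comparable under $<$. They therefore form an irreducible substructure of $D$, on which $e$ is an embedding. Hence $R_q(\bar a)$ holds in $C$.

So the identity $C\to C'$ is an injective homomorphism-embedding into a member of $\mathcal K$. By Theorem B.1, $\mathcal K$ has the Ramsey property. ∎
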